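\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\FK}{\mathsf{FK}}
\newcommand{\Cr}{\mathsf{Cross}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\betasd}{\beta_{\mathrm{sd}}}
\newcommand{\pp}[1]{\langle #1\rangle^{+,+}}
\newcommand{\eps}{\varepsilon}

\title{Two transitions in the Ashkin--Teller model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ashkin--Teller model consists of two Ising fields with coupling $J$, tied
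together by a four-spin coupling $U$. Aoun, Dober and Glazman proved that, on
the square lattice with $0<J<U$, the product of the fields orders strictly
before the self-dual point and the fields themselves strictly after it.

We give a short proof of this theorem. Both inequalities come from one
large-deviation bound for the six-vertex model in a square, which the
chessboard estimate carries off the self-dual line. Apart from textbook facts,
the only input is exponential decay in free critical FK-percolation with $q>4$,
which the original proof also uses.
\end{abstract}

\section{Introduction}

The Ashkin--Teller (AT) model~\cite{AT}, in the form given to it by
Fan~\cite{Fan}, places two spins $\tau_u,\tau'_u\in\{\pm1\}$ at each vertex of a
finite graph $\Omega=(V,E)$. A configuration has probability proportional to
\[
 \exp\Big[\sum_{uv\in E}J(\tau_u\tau_v+\tau'_u\tau'_v)
 +U\tau_u\tau'_u\tau_v\tau'_v\Big].
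\]
We take $J,U>0$ throughout and write $\sigma:=\tau\tau'$,
$\tau_A:=\prod_{u\in A}\tau_u$ and $\sigma_A:=\prod_{u\in A}\sigma_u$. On the
square lattice, the model is self-dual~\cite{MS} along the line
\begin{equation}\label{eq:sd}\tag{SD}
 \sinh 2J=e^{-2U}.
\end{equation}
Physicists predicted in the 1970s~\cite{KW,Weg,WL} that the part $J<U$ of this
line is not critical, and that it runs through a phase in which $\sigma$ is
ordered while $\tau$ and $\tau'$ are not.

Let $\langle\cdot\rangle_\Omega$ denote the expectation, and let
$\pp{\cdot}_\Omega$ be its version with all boundary spins frozen to $+1$. For
any products of spins $f$ and $g$, both satisfy the Griffiths--Kelly--Sherman
inequalities~\cite{KS}
\begin{equation}\label{eq:gks}\tag{GKS}
 \langle f\rangle\ge0,\qquad
 \langle fg\rangle\ge\langle f\rangle\langle g\rangle,
\end{equation}
even if the non-negative couplings vary from edge to edge. We use the same label
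for their usual consequences: $\langle f\rangle$ grows when a coupling is raised
or a spin is frozen to $+1$, and, as $\Omega$ exhausts the lattice,
$\pp{f}_\Omega$ decreases to a translation-invariant limit
$\pp{f}=\pp{f}_{J,U}$. The transition points are
\[
 \beta_c^\tau:=\inf\{\beta:\inf_z\pp{\tau_0\tau_z}_{\beta J,\beta U}>0\},
 \qquad
 \beta_c^{\tau\tau'}:=\inf\{\beta:\inf_z\pp{\sigma_0\sigma_z}_{\beta J,\beta U}>0\}.
\]
These are the points considered in~\cite{ADG}, where both transitions are also
shown to be sharp; we shall not need sharpness. Let $\betasd$ be the value of
$\beta$ at which $(\beta J,\beta U)$ satisfies~\eqref{eq:sd}. Our aim is a new
proof of the main theorem of Aoun, Dober and Glazman.

\begin{theorem}[\cite{ADG}]\label{thm:main}
If $0<J<U$, then $\beta_c^{\tau\tau'}<\betasd<\beta_c^\tau$. More precisely, for
all couplings in some neighbourhood of $(\betasd J,\betasd U)$, the correlation
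$\pp{\tau_0\tau_z}$ decays exponentially in $\|z\|$ and
$\inf_z\pp{\sigma_0\sigma_z}>0$.
\end{theorem}

Pfister~\cite{Pfi} separated the two transitions for $U>2J$. Glazman and
Peled~\cite{GP} showed that $\sigma$ is ordered and $\tau$ is disordered
on~\eqref{eq:sd} whenever $J<U$. The proof in~\cite{ADG} starts from their
analysis of the six-vertex Gibbs states. It upgrades the decay of $\tau$ to
finite boxes with plus boundary conditions, using a random-cluster
representation of the AT model, relaxation estimates, a non-coexistence theorem
and a bootstrap argument. This gives $\beta_c^\tau>\betasd$. The other
inequality is then deduced from the duality of the critical curves, which rests
on the OSSS inequality and on uniqueness of the random-cluster measure at almost
all parameters. Finer results on~\eqref{eq:sd} have since been obtained
in~\cite{DGO,DAl}, but we know of no other proof of Theorem~\ref{thm:main}.

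We use none of these steps and no result of~\cite{GP} or~\cite{ADG}. Their place
is taken by an estimate of volume order, to which boundary conditions are
irrelevant. Colour a vertex of $\Z^2$ \emph{black} if the sum of its coordinates
is even and \emph{white} otherwise, so that each face has a black and a white
diagonal. A \emph{height function} on $Q:=[0,N]^2$ is a map
$h:Q\cap\Z^2\to\Z$ with $h(0)=0$ that changes by $\pm1$ along every edge. In
each face, $h$ is constant on at least one diagonal. If it is constant on both,
the face is \emph{flat}; otherwise the constant diagonal is a \emph{wall edge}.
A \emph{wall} is a path of wall edges, and it is either black or white. The
six-vertex measure on $Q$ is
\[
 \HF_N(h)\propto c^{\#\{\text{flat faces of }h\}},
\]
with no constraint on the boundary values. When $H$ divides $N$, let
$\Cr^\bullet_H$ (resp.\ $\Cr^\circ_H$) be the event that each strip
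$[0,N]\times[jH,(j+1)H]$, $0\le j<N/H$, contains a black (resp.\ white) wall
joining its left and right sides. All constants implicit in $O(N)$ below depend
only on $c$.

\begin{proposition}\label{prop:key}
For every $c>2$ there are $\kappa,H_0>0$ such that, if $H\ge H_0$ and $N$ is a
multiple of $2H$, then
\[
 \HF_N(\Cr_H^\bullet\cup\Cr_H^\circ)\le\exp\big(-\kappa N^2/H+O(N)\big).
\]
\end{proposition}

The reason is as follows. In the Baxter--Kelland--Wu (BKW) coupling~\cite{BKW},
walls are open paths of FK-percolation with $q>4$. Black walls in every strip
confine the white clusters, and the heights between the walls are then biased
upwards. Yet the event is invariant under $h\mapsto-h$, so it must be very
unlikely. The resulting cost for a block of size $H$ is $e^{-\kappa H}$. For
large $H$ this is enough for a Peierls argument, and it remains so after a small
change of the couplings.

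Several ideas are borrowed. The passage from the AT model to the six-vertex
model is due to Fan and Wegner~\cite{Fan,Weg}, and it was first combined with
the BKW coupling in~\cite{GP}. Playing the bias of that coupling against a
symmetry of the six-vertex model is the idea of Ray and Spinka~\cite{RS}, of
whose argument Proposition~\ref{prop:key} is a large-deviation relative. Peierls
arguments based on chessboard estimates go back to~\cite{FL,FILS};
see~\cite{Bis} for their use with large blocks. Biskup and Koteck\'y~\cite{BK}
and Hadas and Peled~\cite{HP} transferred such estimates from the torus to other
Gibbs states by neglecting boundary terms, as we do in
Section~\ref{sec:thm}. The one deep result that we quote is
Theorem~\ref{thm:fk} below, from~\cite{DGHMT}; it is an input of~\cite{GP}
and~\cite{ADG} as well. The other theorems of~\cite{ADG}, on the duality of the
critical curves and on the case $J\ge U$, are not treated here.

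\paragraph{Organisation of the article.}
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from
Proposition~\ref{prop:key}. Section~\ref{sec:couplings} relates the AT model,
the six-vertex model and FK-percolation, up to factors $e^{O(N)}$.
Section~\ref{sec:key} proves the proposition.

\section{From Proposition~\ref{prop:key} to Theorem~\ref{thm:main}}
\label{sec:reduction}

The black vertices and diagonals form a square lattice $\bbL$, and the white
ones form its dual $\bbL^*$. We put the AT model on $\bbL$. For even $N$, let
$\langle\cdot\rangle_N$ be the AT expectation on the black graph of the torus
$\T_N:=(\Z/N\Z)^2$, and let $V$ be the vertex set of this graph. Rectangles are
closed, and distances are measured in the sup norm.

\subsection{Walls: definition and basic properties}

In the variables $(\sigma,\tau)$, the Boltzmann weight of an edge $uv$ is
$e^U\cosh 2J$ times
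\begin{equation}\label{eq:edge}
 x\one_{\sigma_u\ne\sigma_v}+(1+y\tau_u\tau_v)\one_{\sigma_u=\sigma_v},
 \qquad x:=\frac{e^{-2U}}{\cosh 2J},\quad y:=\tanh 2J.
\end{equation}
Condition~\eqref{eq:sd} reads $x=y$, and $J<U$ reads $x+y<1$. We fix a self-dual
point with $J<U$; there $x=y=1/c$ for some $c>2$.

\paragraph{Expansion.}
Expand the product of the weights~\eqref{eq:edge}, and let $\eta$ be the set of
edges at which the term $y\tau_u\tau_v$ is selected. Let $\zeta$ be the set of
white diagonals that cross an edge with $\sigma_u\ne\sigma_v$. The product
becomes $\sum_\eta w(\sigma,\eta)\tau_{\partial\eta}$, where $\partial\eta$ is
the set of vertices of odd degree in $\eta$ and
\[
 w(\sigma,\eta):=x^{|\zeta|}y^{|\eta|}
 \one\{\text{no edge of $\eta$ crosses an edge of $\zeta$}\}.
\]
Paths in $\eta$ are called \emph{black walls} and paths in $\zeta$ \emph{white
walls}. On $\T_N$, let $Z_N$ be the total weight of the pairs with
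$\partial\eta=\emptyset$. For a function $F(\sigma,\tau,\eta)$ and a set
$A\subset V$, put
\[
 [F]:=\frac1{2^{|V|}Z_N}\sum_{\sigma,\tau,\eta}
 w(\sigma,\eta)\,\tau_{\partial\eta}\,F,
 \qquad
 \nu_A(\sigma,\eta):=\frac{w(\sigma,\eta)}{Z_N}\one_{\partial\eta=A}.
\]
Summing first over $\eta$, or first over $\tau$, gives
\begin{equation}\label{eq:marginals}
 [F(\sigma,\tau)]=\langle F\rangle_N,\qquad
 [\tau_A\,G(\sigma,\eta)]=\nu_A(G).
\end{equation}
In particular, $P_N:=\nu_\emptyset$ is a probability measure under which
$\sigma$ has its AT law.

Cutting $\T_N$ along the two coordinate circles turns it into $Q$, and this
defines the events $\Cr_H^\bullet$ and $\Cr_H^\circ$ for $P_N$. The next lemma
is proved in Section~\ref{sec:sixv}.

\begin{lemma}\label{lem:cut}
If $x=y=1/c$, then
$P_N(\Cr_H^\bullet\cup\Cr_H^\circ)\le
e^{O(N)}\,\HF_N(\Cr_H^\bullet\cup\Cr_H^\circ)$.
\end{lemma}

\paragraph{Chessboard estimate.}
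Divide $\T_N$ by equally spaced lattice lines into $m$ rows and $n$ columns of
rectangular blocks, with $m$ and $n$ even. For each block $R$, let $F_R$ be a
real function of the spins and of the edges of $\eta$ in $R$. Successive
reflections in the dividing lines produce one copy of $F_R$ in every block. Let
$\overline{F_R}$ be the product of these $mn$ copies. The following is the
classical estimate of~\cite{FILS}; we include its proof because the weights in
$[\,\cdot\,]$ have signs.

\begin{lemma}\label{lem:chess}
One has $[\overline{F_R}]\ge0$ and
$\big|\big[\prod_RF_R\big]\big|\le\prod_R[\overline{F_R}]^{1/(mn)}$.
\end{lemma}

\begin{proof}
The weight $w(\sigma,\eta)\tau_{\partial\eta}$ is a product over faces, and the
reflections preserve the colours and the form of the factors. In row $j$, sum
over all variables except the spins on its lower and upper sides. This gives a
real matrix $M_j$ indexed by those spins, and
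$2^{|V|}Z_N[\prod_RF_R]=\operatorname{tr}(M_1\cdots M_m)$. H\"older's
inequality for traces~\cite[Chapter~2]{Sim} states that
\[
 |\operatorname{tr}(M_1\cdots M_m)|\le
 \prod_{j=1}^m\Big(\operatorname{tr}\big((M_jM_j^{\mathsf T})^{m/2}\big)\Big)^{1/m}.
\]
Reflecting a row transposes its matrix. Hence the $j$th trace on the right,
which is non-negative, is the original sum with all rows replaced by reflected
copies of row $j$. Now apply the same argument to the columns of each of these
sums.
\end{proof}

\subsection{Long walls are rare near the self-dual line}

Let $L$ be even. A \emph{cell} is a square $s$ of side $L$ with corners in
$L\Z^2$, and $\hat s$ is the concentric square of side $3L$. Two cells are
\emph{adjacent} if they share a side. A cell $s$ is \emph{bad} if a wall of
either colour joins $s$ to the boundary of $\hat s$, and \emph{good} otherwise.
Set $\eps:=1/100$.

\begin{lemma}\label{lem:bad}
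There are an even $L$ and a neighbourhood of the fixed self-dual point in which
the following holds for all large multiples $N$ of $6L$. If $\Gamma$ is a set of
cells and $A\subset V$ is disjoint from $\bigcup_{s\in\Gamma}\hat s$, then
\[
 \nu_A(\text{all cells of $\Gamma$ are bad})\le\eps^{|\Gamma|}.
\]
\end{lemma}

\begin{proof}
Take $L\ge H_0$, and define the neighbourhood by
$|\log(cx)|<L^{-2}$ and $|\log(cy)|<L^{-2}$. Each weight $w(\sigma,\eta)$ is
then within a factor $e^{N^2/L^2}$ of its self-dual value. So $P_N$ is at most
$e^{2N^2/L^2}$ times its self-dual version.

The rectangles of size $L\times3L$ or $3L\times L$ with corners in $L\Z^2$ are
the blocks of six tilings of $\T_N$, and Lemma~\ref{lem:chess} applies to each
tiling. Call such a rectangle $R$ \emph{crossed} if a wall in $R$ joins its two
long sides. Specifying the colour and the endpoints of the wall writes this
event as a union of at most $2(3L+1)^2$ events $B$. Reflected copies of $B$ have
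matching endpoints, so their walls join up. Thus, up to a translation in
$L\Z^2$ and an exchange of the coordinates, $\overline{\one_B}$ vanishes outside
$\Cr_{3L}^\bullet\cup\Cr_{3L}^\circ$. By Lemma~\ref{lem:cut} and
Proposition~\ref{prop:key}, for large $N$,
\[
 [\overline{\one_B}]^{3L^2/N^2}\le
 \exp\Big(\frac{3L^2}{N^2}\Big(\frac{2N^2}{L^2}-\frac{\kappa N^2}{3L}+O(N)\Big)\Big)
 \le e^{7-\kappa L}.
\]

Consider $k$ distinct blocks of one tiling, all disjoint from $A$. Assign each
vertex of $A$ to a block containing it. This factorises $\tau_A$ over the
remaining blocks, and each factor $F$ has
$[\overline F]=\langle\overline F\rangle_N\le1$. By~\eqref{eq:marginals}, a
union bound and Lemma~\ref{lem:chess},
\[
 \nu_A(\text{the $k$ blocks are crossed})\le\rho^k,\qquad
 \rho:=2(3L+1)^2e^{7-\kappa L}.
\]
Choose $L$ so large that $4\rho^{1/12}\le\eps$.

If $s$ is bad, then one of the four rectangles that make up the annulus between
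$s$ and $\partial\hat s$ is crossed. There are $4^{|\Gamma|}$ ways to select one
such rectangle for each $s\in\Gamma$. A rectangle can be selected by only two
cells, so every selection contains at least $|\Gamma|/12$ distinct blocks of a
single tiling. The mass in question is therefore at most
$4^{|\Gamma|}\rho^{|\Gamma|/12}\le\eps^{|\Gamma|}$.
\end{proof}

\subsection{Peierls argument: proof of Theorem~\ref{thm:main}}\label{sec:thm}

Fix $L$ and couplings as in Lemma~\ref{lem:bad}. It suffices to prove the two
statements on correlations. Indeed, they then hold for all $\beta$ in an open
interval around $\betasd$, and correlations are monotone in $\beta$.

\paragraph{Exponential decay for $\tau$.}
Let $r\ge16$ be an integer, and let $z\in\bbL$ satisfy $\|z\|>2(r+2)L$. Let
$A\subset Q$ be a union of $k$ translates of $\{0,z\}$ in $\bbL$, whose $2k$
points are at distance at least $\|z\|$ from each other and from $\partial Q$.
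We can arrange that $k/N\to\infty$ as $N\to\infty$. Let $D\subset V$ be the set
of black vertices on the two coordinate circles, so that $|D|\le N$. Freezing
the spins on $D$ to $+1$ produces the plus measure in $Q$. Expanding
$\prod_{u\in D}(1+\tau_u)(1+\sigma_u)$ and using~\eqref{eq:gks}
and~\eqref{eq:marginals}, we get
\begin{equation}\label{eq:copies}
 \big(\pp{\tau_0\tau_z}\big)^k\le\pp{\tau_A}\le
 \frac{\sum_{B,B'\subset D}\langle\tau_A\tau_B\sigma_{B'}\rangle_N}
      {\sum_{B,B'\subset D}\langle\tau_B\sigma_{B'}\rangle_N}
 \le4^N\max_{B\subset D}\nu_{A\cup B}(1),
\end{equation}
because the denominator is at least $1$.

If $\partial\eta=A\cup B$, then a black wall joins each $u\in A$ to another
point of $A\cup B$. The cells containing a vertex of this wall form a connected
set. Hence they include a self-avoiding chain $s_0,\dots,s_r$ of adjacent cells,
where $s_0$ is a prescribed cell containing $u$. There are at most $4^r$
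possible chains. Each $\hat s_i$ lies within distance $(r+2)L$ of $u$, so it
contains no other point of $A\cup B$. In particular the wall leaves $\hat s_i$,
and $s_i$ is bad. The chains of different points of $A$ are disjoint. Discard
from each chain the cells with $u\in\hat s_i$, of which there are at most $16$.
Lemma~\ref{lem:bad} applies to the cells that remain, and gives
\[
 \nu_{A\cup B}(1)\le(4^r\eps^{r-15})^{2k}.
\]
Taking $k$th roots in~\eqref{eq:copies} and letting $N\to\infty$ yields
$\pp{\tau_0\tau_z}\le\eps^{-30}(4\eps)^{2r}$. This is the required decay.

\paragraph{Long-range order for $\sigma$.}
Say that a circuit of $\bbL$ \emph{encloses} a cell $s$ if the closed region it
bounds contains $s$ and is contained in $\hat s$. Define
\[
 f_s:=\one\{\text{a circuit with $\sigma\equiv+1$ encloses $s$}\}
     -\one\{\text{a circuit with $\sigma\equiv-1$ encloses $s$}\}.
\]
A good cell $s$ is enclosed by a circuit of constant $\sigma$. To find one, take
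the white vertices of $s$ together with those joined to them by white walls.
This is a connected subset of $\bbL^*$ in the interior of $\hat s$, and the
circuit of $\bbL$ that forms its outer boundary crosses no edge of $\zeta$.
Next, circuits enclosing adjacent cells $s$ and $s'$ must meet. Indeed, their
regions intersect, and neither lies in the interior of the other, since $s$
touches $\partial\hat s'$ and $s'$ touches $\partial\hat s$. Consequently,
$f_sf_{s'}=1$ whenever two distinct cells $s,s'$ belong to a chain of adjacent
good cells.

Let $P$ be a subsequential local limit of the measures $P_N$, $N\in6L\Z$. It
inherits the bound of Lemma~\ref{lem:bad} with $A=\emptyset$. Since $8\eps<1$,
there is almost surely no infinite path of bad cells, even with diagonal steps
allowed. So if $s\ne s'$ are not joined by a chain of good cells, then one of
them is bad or is surrounded by a circuit of bad cells, again with diagonal
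steps allowed. This has probability at most
$2\sum_{n\ge1}n(8\eps)^n<1/4$. Hence
\[
 P[f_sf_{s'}]\ge\tfrac12\qquad\text{for all }s\ne s'.
\]

The function $f_s$ is odd in $\sigma$ and bounded by $1$. It is thus a linear
combination, with coefficients in $[-1,1]$, of the monomials $\sigma_A$ with
$A\subset\hat s$ and $|A|$ odd. By~\eqref{eq:gks},
$0\le P[\sigma_A\sigma_{A'}]\le\pp{\sigma_A\sigma_{A'}}$. So there are sets
$A\subset\hat s$ and $A'\subset\hat s'$ of odd size with
$\pp{\sigma_A\sigma_{A'}}\ge\delta$, where $\delta>0$ depends only on $L$.

Given $z\in\bbL$, apply this to distinct cells $s\ni0$ and $s'\ni z$. The even
monomial $\sigma_0\sigma_A$ is a product of factors $\sigma_u\sigma_v$ over some
of the $9L^2$ edges of $\bbL$ in $\hat s$, and similarly for
$\sigma_z\sigma_{A'}$. Switching off all other couplings shows that
$\pp{\sigma_u\sigma_v}\ge\tanh U$ for each edge $uv$. By~\eqref{eq:gks},
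\[
 \pp{\sigma_0\sigma_z}\ge
 \pp{\sigma_0\sigma_A}\,\pp{\sigma_A\sigma_{A'}}\,\pp{\sigma_{A'}\sigma_z}
 \ge\delta\,(\tanh U)^{18L^2}.
\]
This bound does not depend on $z$, and the proof is complete.\qed

\section{Couplings and input from FK-percolation}\label{sec:couplings}

\subsection{From walls to heights: proof of Lemma~\ref{lem:cut}}\label{sec:sixv}

Let $\mathcal A$ be the set of pairs $(\sigma,\eta)$ on the black graph of $Q$
with $w(\sigma,\eta)>0$ and $\partial\eta\subset\partial Q$, and let $Z_Q$ be
its total weight. Cutting the torus maps the support of $P_N$ injectively into
$\mathcal A$ and preserves weights. Up to factors $2^{O(N)}$ and a common
constant, $Z_N$ and $Z_Q$ are AT partition functions: the first on $\T_N$, the
second on $Q$ with $\tau=+1$ on $\partial Q$. The weights~\eqref{eq:edge} are
strictly positive and the two systems differ only at $O(N)$ vertices, so
$Z_Q\le e^{O(N)}Z_N$. It remains to check that the walls have the same law under
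$w/Z_Q$ as under $\HF_N$.

Let $(\sigma,\eta)\in\mathcal A$. As $\eta$ has even degree at all interior
vertices, there is a $\pm1$-valued function $\sigma^\circ$ on the white vertices
of $Q$, unique up to sign, that changes exactly across $\eta$. Set $h(0)=0$ and
\[
 h(v)-h(u):=\sigma_u\sigma^\circ_v
 \qquad\text{for neighbours $u$ (black) and $v$ (white).}
\]
Around a face with diagonals $uu'$ and $vv'$, the increments add up to
$\pm(\sigma_u-\sigma_{u'})(\sigma^\circ_v-\sigma^\circ_{v'})$. This vanishes
because $\eta$ does not cross $\zeta$, so $h$ is a height function. Conversely,
every height function arises from exactly two pairs, namely
$(\sigma,\sigma^\circ)=\pm(\cos\frac{\pi h}2,\sin\frac{\pi h}2)$. The wall edges
of $h$ are those of $\eta\cup\zeta$, and
$w(\sigma,\eta)=c^{\#\{\text{flat faces}\}-N^2}$.\qed

\subsection{FK-percolation}

Define $\lambda>0$ and $q>4$ by
\[
 c=e^{\lambda/2}+e^{-\lambda/2},\qquad\sqrt q=e^\lambda+e^{-\lambda}.
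\]
Free critical FK-percolation on a finite subgraph $G$ of $\bbL$ or $\bbL^*$ is
the measure
\[
 \FK_G(\omega)\propto\sqrt q^{\,|\omega|}\,q^{k(\omega)}
\]
on sets of edges, where $k(\omega)$ is the number of clusters, isolated vertices
included. These measures increase stochastically with $G$ towards the free
infinite-volume measure~\cite[Chapter~4]{Gri}.

\begin{theorem}[{\cite[Theorem~1.2 and the comment after it]{DGHMT}}]\label{thm:fk}
For $q>4$, the radius of the cluster of a vertex has an exponential tail under
the free critical infinite-volume measure.
\end{theorem}

A proof without the Bethe ansatz is obtained by combining~\cite{RS}
and~\cite{DST}. For a cluster $\cC$, let $d(\cC)$ be its diameter plus one, and
let $\cC_v$ be the cluster of $v$. By Theorem~\ref{thm:fk} and monotonicity in
$G$, there are $\alpha>0$ and $K\ge1$ such that
\begin{equation}\label{eq:moment}
 \FK_G\big[d(\cC_v)^4e^{\alpha d(\cC_v)}\big]\le K
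 \qquad\text{for all finite $G$ and all $v\in G$.}
\end{equation}

\subsection{The BKW coupling with unconstrained boundary values}\label{sec:bkw}

\paragraph{Curves.}
Let $\omega$ be a choice of one diagonal in each face of $Q$. It is determined
by its white part $\omega^\circ$, a set of edges of the white graph
$G^\circ=(V^\circ,E^\circ)$ of $Q$. In each face, draw quarter circles of radius
$1/2$ around the two corners that are not on the chosen diagonal. They join up
into disjoint \emph{curves}, which avoid $\omega$: a number of \emph{loops}, and
$2N$ \emph{arcs} with endpoints on $\partial Q$. Every curve cuts $Q$ in two,
and every edge of $\Z^2$ in $Q$ meets exactly one curve. Therefore the height
functions that are constant on the chosen diagonals correspond bijectively to
the orientations of the curves, with the higher side on the left. For a loop
$\gamma$, put $\xi_\gamma=1$ if its inner side is the higher one and
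$\xi_\gamma=-1$ otherwise.

\paragraph{The coupling.}
Define a law $\bP$ on pairs $(\omega,h)$ as follows. Sample $\omega^\circ$ from
$\FK_{G^\circ}$, and orient the curves independently: each arc uniformly, and
each loop so that $\xi_\gamma=\pm1$ with probability $e^{\pm\lambda}/\sqrt q$.
Thus
\[
 \bE[\xi_\gamma\mid\omega]=\mu:=\tanh\lambda>0.
\]
The next lemma is the computation of~\cite{BKW}, with the boundary terms bounded
crudely.

\begin{lemma}\label{lem:bkw}
For every height function $h$, one has $\HF_N(h)\le e^{O(N)}\bP(h)$. Moreover,
$\bP$-almost surely, every wall edge of $h$ belongs to $\omega$.
\end{lemma}

\begin{proof}
In a face that is not flat, the wall edge is the only diagonal on which $h$ is
constant. This gives the second claim.

Give each oriented quarter circle the weight $e^{\lambda/4}$ if it turns left
and $e^{-\lambda/4}$ if it turns right, and let $W(\omega,h)$ be the product of
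these weights. A quarter circle turns left exactly when the corner it cuts off
is higher than the chosen diagonal. So a face that is not flat has weight $1$,
while the two choices in a flat face have weights $e^{\lambda/2}$ and
$e^{-\lambda/2}$. Hence $\sum_\omega W(\omega,h)=c^{\#\{\text{flat faces}\}}$.
A loop $\gamma$ turns by $2\pi\xi_\gamma$ in total. An arc turns by a bounded
angle, as one sees by closing it along $\partial Q$. Thus
\[
 W(\omega,h)=e^{O(N)}\prod_{\text{loops }\gamma}e^{\lambda\xi_\gamma}.
\]

Let $k=k(\omega^\circ)$, and let $k_\partial\le2N$ be the number of white
clusters that meet $\partial Q$. There is one loop around each of the other
white clusters, and one along the inside of each bounded face of $\omega^\circ$.
By Euler's formula, the number of loops is
$\ell=(k-k_\partial)+(|\omega^\circ|-|V^\circ|+k)$. Therefore
\[
 \bP(\omega,h)\propto
 \sqrt q^{\,|\omega^\circ|+2k-\ell}\prod_{\text{loops }\gamma}e^{\lambda\xi_\gamma}
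 \propto\sqrt q^{\,k_\partial}\prod_{\text{loops }\gamma}e^{\lambda\xi_\gamma}.
\]
After normalisation, $W$ and $\bP$ agree up to a factor $e^{O(N)}$. Summing over
$\omega$ proves the first claim.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

We bound the probability of $\Cr^\bullet_H$. For $\Cr^\circ_H$, exchange the two
colours here and in Section~\ref{sec:bkw}.

\medskip\noindent\textbf{Step 1: symmetry.}
Fix a black vertex $a_j$ on the left side of the $j$th strip, for each $j$.
There are at most $(H+1)^{N/H}\le2^N$ choices. So it suffices to bound the
probability of the event $\mathcal E$ that, in each strip, a black wall joins
$a_j$ to the right side. Assign to each $v\in V^\circ$ a strip containing it,
let $a(v)$ be the corresponding vertex $a_j$, and set
\[
 S:=\sum_{v\in V^\circ}\big(h(v)-h(a(v))\big).
\]
The map $h\mapsto-h$ preserves $\HF_N$ and $\mathcal E$, and changes the sign of
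$S$. By Lemma~\ref{lem:bkw},
\begin{equation}\label{eq:sym}
 \HF_N(\mathcal E)\le2\,\HF_N(\mathcal E,\,S\le0)
 \le e^{O(N)}\,\bP(\mathcal E',\,S\le0),
\end{equation}
where $\mathcal E'$ is the event that, in each strip, a black path of $\omega$
joins $a_j$ to the right side. Note that $\mathcal E'$ depends only on $\omega$.

\medskip\noindent\textbf{Step 2: splitting $S$ over white clusters.}
Fix $\omega\in\mathcal E'$. The difference $h(v)-h(a(v))$ is a sum of terms
$\pm1$, one for each curve separating $v$ from $a(v)$. All edges of $\Z^2$ met
by a given curve have their white endpoints in a single cluster, and we say that
the curve \emph{borders} this cluster. For a white cluster $\cC$ with $|\cC|$
vertices, let $S_\cC$ be the total contribution to $S$ of the curves bordering
$\cC$, and put $X_\cC:=S_\cC-\frac\mu2|\cC|$. Given $\omega$, these variables
are independent. Since $|V^\circ|\ge N^2/2$,
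\begin{equation}\label{eq:sum}
 \sum_\cC X_\cC\le S-\mu N^2/4.
\end{equation}
Writing $d=d(\cC)$, we claim that
\begin{align}
 &|X_\cC|\le9Hd&&\text{for every white cluster $\cC$,}\label{eq:all}\\
 &|X_\cC|\le3d^2\quad\text{and}\quad\bE[X_\cC\mid\omega]\ge\mu/2
 &&\text{if }\cC\cap\partial Q=\emptyset.\label{eq:inner}
\end{align}

The curves bordering $\cC$ separate pairwise disjoint parts of $Q$ from $\cC$.
So at most two of them separate $v$ from $a(v)$, and each $v$ contributes at
most $2$ to $|S_\cC|$. Suppose that one of them does separate $v$ from $a(v)$.
Move vertically from $v$ to the black crossing of its strip, which has a vertex
in every column, and then follow the crossing to $a(v)$. The curve can meet only
the vertical part of this route. Hence some vertex of $\cC$ lies in the column
of $v$, at distance at most $H$ from $v$. Now $\cC$ occupies at most $d$
columns. It occupies at most $2H$ consecutive rows, because the black crossings
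prevent it from traversing a strip. Thus at most $4Hd$ vertices contribute, and
$|\cC|\le2Hd$. This proves~\eqref{eq:all}.

If $\cC$ avoids $\partial Q$, then all curves bordering it are loops. No loop
surrounds a point $a_j$, so
\[
 S_\cC=\sum_{\gamma\text{ bordering }\cC}
 \xi_\gamma\cdot\#\{v\in V^\circ\text{ inside }\gamma\}.
\]
One of these loops surrounds $\cC$, whence $\bE[S_\cC\mid\omega]\ge\mu|\cC|$.
Every white vertex inside one of them lies in the bounding box of $\cC$, whence
$|S_\cC|\le2d^2$. As $1\le|\cC|\le d^2$, this proves~\eqref{eq:inner}.

\medskip\noindent\textbf{Step 3: exponential moment.}
Set $H_0:=2\alpha K/\mu$ and $t:=\alpha/(9H)$, so that $9tK\le\mu/2$ for
$H\ge H_0$. By~\eqref{eq:all}, $t|X_\cC|\le\alpha d$. Using~\eqref{eq:inner} and
the inequality $e^{-u}\le1-u+u^2e^{|u|}$, we find for $\omega\in\mathcal E'$
that
\[
 \bE[e^{-tX_\cC}\mid\omega]\le g(\cC):=
 \begin{cases}
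  e^{\alpha d}&\text{if $\cC$ meets $\partial Q$,}\\
  1-t\mu/2+9t^2d^4e^{\alpha d}&\text{otherwise.}
 \end{cases}
\]
The function $g$ is positive for every $\omega$. We may therefore drop the event
$\mathcal E'$ after applying~\eqref{eq:sum} and Markov's inequality:
\[
 \bP(\mathcal E',\,S\le0)\le
 e^{-t\mu N^2/4}\;\FK_{G^\circ}\Big[\prod_\cC g(\cC)\Big].
\]

Order $V^\circ$ so that its $2N$ vertices on $\partial Q$ come first. Reveal the
white clusters one at a time, always taking the cluster of the first vertex not
yet covered. The FK weight factorises over clusters, so, given the clusters
already revealed, the rest of the configuration has law $\FK_G$, where $G$ is
the graph induced on the remaining vertices. By~\eqref{eq:moment}, the
conditional expectation of the next factor $g(\cC)$ is at most $K$ if the
starting vertex lies on $\partial Q$. Otherwise the new cluster avoids
$\partial Q$, and the conditional expectation is at most
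$1-t\mu/2+9t^2K\le1$. Hence the expectation of the product is at most $K^{2N}$.
Together with~\eqref{eq:sym}, this gives
\[
 \HF_N(\mathcal E)\le\exp\Big(-\frac{\alpha\mu}{36}\cdot\frac{N^2}H+O(N)\Big),
\]
which proves the proposition with $\kappa=\alpha\mu/36$.\qed

\end{document}
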